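\documentclass[aps,twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{How much loss does a classical model of ``entanglement'' need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optical Bell experiments admit local models if enough photons go
undetected. The loss required is determined here in two cases, with no
restriction on the number of settings. For a maximally entangled pair and
linear polarizers, the largest coincidence probability of a local model is
exactly $2/3$. This is also the threshold efficiency when one detector is
perfect, and it raises the efficiency attainable with equal detectors from
$77.8\%$ to $80\%$. For the $N$-photon GHZ state and equatorial
measurements, the threshold efficiency is at least $2/(3N)$ and is
asymptotic to this value. For arbitrary measurements on that state there is
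a local model at efficiency $1/(2N)$. All the models reproduce the complete
statistics, with independent losses.
\end{abstract}

\maketitle

\section{Introduction}

The title presupposes that some loss is needed. Kracklauer has argued
otherwise, proposing classical accounts of the `Clauser-Aspect,' `GHZ,'
`Franson' and related experiments, and concluding that they do not test
locality.\cite{K} That conclusion does not hold in general, for a reason
given in Sec.~II. Local models of these experiments do exist, however, once
the hidden variables may decide whether a detector fires.\cite{Pearle}

Up to what detection efficiency?

For two photons and linear polarizers, Larsson's model has coincidence
probability $2/\pi$ with one perfect detector, and efficiency
$4/(2+\pi)\approx0.778$ with equal detectors. He suggested that the latter
would prove optimal.\cite{Larsson} For arbitrary projective measurements,
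the model of Gisin and Gisin gives $1/2$ and, with independent losses,
$2/3$.\cite{GG} In the other direction, an inequality of Massar et al.\
excludes equal efficiencies above $\sqrt{2/3}\approx0.8165$.\cite{MPRG}

For the Greenberger-Horne-Zeilinger (GHZ) state of $N$ photons, Buhrman et
al.\ excluded efficiencies above $8/N$.\cite{BHMR} P\'al, V\'ertesi and
Brunner obtained $2/N$, subject to a conjecture on the best local
strategies.\cite{PVB} Less is known about models. Branciard and Gisin
reached efficiency $1/2$ for $N=3$ and equatorial measurements, and left
open both larger $N$ and other measurements.\cite{BG} The general bounds of
Ref.~\cite{MP} vanish as the number of settings grows, and the exact
simulation of Ref.~\cite{BDG} uses communication that is bounded only on
average.

This report shows that the optimal replacement for $2/\pi$ is exactly $2/3$,
and improves the other three figures for two-photon models as a
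consequence. For $N\ge3$ it shows that the GHZ thresholds for all
measurements and for equatorial measurements obey
\begin{gather}
\frac1{2N}\le\eta^{\rm all}_N\le\eta^{\rm eq}_N,\qquad
\frac2{3N}\le\eta^{\rm eq}_N\le\frac2N,\label{finite}\\
\lim_{N\to\infty}N\eta^{\rm eq}_N=\frac23 .\label{limit}
\end{gather}
Thus the $2/N$ bound is true, but for large $N$ the threshold lies three
times lower.

\section{Coincidence formulas vs.\ local models}

In the two-photon model of Ref.~\cite{K} the source emits
horizontal-vertical or vertical-horizontal pulses with equal probability. If
each detector responds to the intensity behind its own polarizer, the
coincidence rate is
\[
\tfrac12(\cos^2\theta_1\sin^2\theta_2+\sin^2\theta_1\cos^2\theta_2).
\]
This equals $1/4$ at $\theta_1=\theta_2=\pi/4$, where the quoted result
$\frac12\sin^2(\theta_1-\theta_2)$ vanishes. The difference is a cross term
between two emissions that never occur in the same trial. A model must
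therefore specify what each station does in each trial.

Let station $j$ have setting $x_j$ and result $o_j$, which may be `no
click.' A \emph{local model} is a representation
\begin{equation}
P(o_1,\dots,o_N|x_1,\dots,x_N)=\E\prod_jP_j(o_j|x_j,\lambda),
\label{local}
\end{equation}
where the law of $\lambda$ does not depend on the settings. The
distribution to be reproduced is the quantum one, with each photon detected
independently with probability $\eta_j$. By inclusion-exclusion it suffices
to match, for every subset of stations, the probability that all its members
click with prescribed results.

The \emph{threshold} of a family of measurements is the supremum of the
efficiencies at which every finite selection of settings has a local model.
Stations can discard results at random, so a model persists at lower
efficiencies. Above the threshold, some Bell inequality with finitely many
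settings is violated.

\section{Local models of optical Bell experiments}

\subsection{`Clauser-Aspect' type experiments}

Here a maximally entangled pair meets two linear, two-channel polarizers.
Let $a$ and $b$ be twice the polarizer angles, and let $A,B\in\{0,\pm1\}$ be
the results, with $0$ for no click. With suitable labels the quantum
prediction is invariant under $(A,B)\to(-A,-B)$, and
\begin{equation}
\E AB=\eta_A\eta_B\cos(a-b).
\end{equation}

The model is built from the odd, $2\pi$-periodic function $\gamma$ with
$\gamma(\pi-x)=\gamma(x)$ and
\begin{equation}
\gamma(x)=\begin{cases}
3(3x/\pi)^2-2(3x/\pi)^3,&0\le x\le\pi/3,\\
1,&\pi/3\le x\le\pi/2 .
\end{cases}
\end{equation}
The mean of $|\gamma|$ is $2/3$. The source distributes a uniform angle
$\lambda$ and an independent positive integer $k$. The first station always
answers $A=\sgn\sin(ka-\lambda)$. The second clicks with probability
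$|\gamma(kb-\lambda)|$ and then answers $B=\sgn\sin(kb-\lambda)$. Hence
$\eta_A=1$ and $\eta_B=2/3$, and the shift $\lambda\to\lambda+\pi$ gives the
required sign symmetry.

The law of $k$ will be chosen to remove unwanted harmonics. This device, and
the use of a cubic with a flat top, are adapted from Krivine's work on the
Grothendieck constant of order two.\cite{Krivine} Harmonics are mixed in the
same way in Ref.~\cite{BG}. The additional requirement here is that the
results never disagree at equal settings, so all higher harmonics must have
the same sign.

For fixed $k$ the correlation is $c(k(a-b))$, where
$c(\theta)=\sum_{n\ \rm odd}c_n\cos n\theta$ and $c_n=2\gamma_n/(\pi n)$,
with $\gamma_n$ the sine coefficients of $\gamma$. Put $L=\pi/6$. Then
$\gamma'(L+t)=162(L^2-t^2)/\pi^3$ for $|t|\le L$, and integration by parts
gives
\begin{align}
\gamma_n&=\frac{4\cos nL}{\pi n}\int_{-L}^{L}\gamma'(L+t)\cos nt\,dt,
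\nonumber\\
c_n&=\frac{5184}{\pi^5n^5}\cos nL\,(\sin nL-nL\cos nL).
\end{align}
For odd multiples of $3$ this vanishes. For the other odd $n$,
\[
\cos nL\,(\sin nL-nL\cos nL)=\pm\frac{\sqrt3}4-\frac{n\pi}8 ,
\]
with the plus sign at $n=1$. So $c_1>0$, and $c_n\le0$ for all $n>1$. The
numbers $r_n=-c_n/c_1$, $n>1$, are nonnegative, and since $c(0)=2/3$ their
sum is $r=1-2/(3c_1)<1$.

Now generate $k$ as follows. Start from $1$. At each step either multiply by
$n$, with probability $r_n$, or stop, with probability $1-r$. The resulting
law satisfies
\[
w_k=(1-r)\delta_{k1}+\sum_{n|k,\ n>1}r_nw_{k/n}.
\]
All the series converge absolutely, so
\begin{equation}
\sum_kw_k\,c(k\theta)=c_1(1-r)\cos\theta=\tfrac23\cos\theta .
\end{equation}
This is exactly the quantum correlation.

No model has a larger coincidence probability. The bound is the known
three-setting one,\cite{MPRG,BGSS} and its proof is short. Give both
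stations the settings $0,2\pi/3,4\pi/3$, and absorb local randomness into
$\lambda$. Equal settings never give opposite results, so almost surely
$A_i=s_iu_i$ and $B_i=s_iv_i$, with $s_i=\pm1$ and $u_i,v_i\in\{0,1\}$. If
the $s_i$ agree, $\sum_{i\ne j}A_iB_j\ge0$. If, say, $s_1=s_2=-s_3$, the sum
is at least
\[
(u_1v_2-u_1-v_2)+(u_2v_1-u_2-v_1)\ge-2 .
\]
Its quantum mean is $-3\eta_A\eta_B$, whence $\eta_A\eta_B\le2/3$.

\emph{The largest coincidence probability of a local model for all linear
polarizer settings is therefore $2/3$. With one perfect detector, a model
exists if and only if the other has efficiency at most $2/3$.}

Any model with efficiencies $(1,e)$ can be symmetrized in the usual
way.\cite{Larsson,GG} Run it with probability $p$ and its mirror image with
probability $p'$, where
\begin{gather*}
e(p+p')=\eta_A\eta_B,\\
(1-e)p\le\eta_A(1-\eta_B),\quad (1-e)p'\le\eta_B(1-\eta_A).
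\end{gather*}
Supply the missing single clicks by trials in which one station gives a
random sign and the other is silent, and let both be silent in the remaining
trials. Suitable $p,p'$ exist whenever
\begin{equation}
1/\eta_A+1/\eta_B\ge1+1/e .\label{region}
\end{equation}
For $e=2/3$ this includes $\eta_A=\eta_B=4/5$, so Larsson's value is not
optimal.

Elliptical analyzers correspond to arbitrary unit vectors
$\mathbf a,\mathbf b$ on the Poincar\'e sphere. Let the source also
distribute a uniformly random plane, and let $\mathbf a',\mathbf b'$ be the
projections of the settings on it. Run the model on their directions, and
let the second station keep its result with probability $|\mathbf b'|$.
Since $\E|\mathbf b'|=\pi/4$, its efficiency is $\pi/6$. By rotational
symmetry about $\mathbf a$, the correlation is
\[
\tfrac23\,\E\bigl[\mathbf a'/|\mathbf a'|\bigr]\cdot\mathbf b
=\tfrac23\,\E|\mathbf a'|\;\mathbf a\cdot\mathbf b
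=\tfrac\pi6\,\mathbf a\cdot\mathbf b .
\]
Thus for all projective measurements the values $1/2$ and $2/3$ of
Ref.~\cite{GG} rise to $\pi/6\approx0.524$ and, by Eq.~(\ref{region}),
$2\pi/(6+\pi)\approx0.687$.

\subsection{`GHZ' experiments: the models}

In these experiments $N\ge3$ photons are prepared, up to local changes of
basis, in the state $(|0\cdots0\rangle-|1\cdots1\rangle)/\sqrt2$. The case
treated in Ref.~\cite{K} is $N=4$.\cite{Pan} The two results of an
\emph{equatorial} measurement are the vectors
$(|0\rangle+e^{i\psi}|1\rangle)/\sqrt2$ with $\psi=\phi$ and
$\psi=\phi+\pi$. Results with phases $\psi_j$ have probability
\begin{equation}
2^{-N}(1-\cos\Psi),\qquad\Psi=\psi_1+\dots+\psi_N,\label{ghz}
\end{equation}
and any $N-1$ results are independent and unbiased.

Each station will test whether a multiple of its phase lies in a short
random arc. Short arcs were also tried in Ref.~\cite{BG}, where the
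difficulty was to recover the cosine exactly. This is done here by a
telescoping sum over scales.

Fix $q\in\{2,3\}$ and put $\ell=2\pi/(qN)$. Let $U$ be a sum of $N$
independent variables uniform on $[-\ell/2,\ell/2]$. Let $D$, independent of
$U$, be a sum of $N$ independent variables uniform on $\{\pm\ell/2\}$ if
$q=2$, and on $\{0,\pm\ell\}$ if $q=3$. Then $|U|\le\pi/q$,
$|D|\le d=\pi-\pi/q$, and $U+D$ has the law of $qU$.

Write $\|y\|$ for the distance from $y$ to $2\pi\mathbb Z$, and
$\kappa_i=\E\cos(U/q^i)>0$. For $i\ge0$ define $M_i=Q_i-R_i$, where
\begin{align}
R_i(y)&=1-\cos(\|qy\|/q^{i+1})/\kappa_i,\nonumber\\
Q_0(y)&=1-\cos(y)/\kappa_0,\\
Q_{i+1}(y)&=1-\E\cos(\|y-D\|/q^{i+1})/\kappa_i .\nonumber
\end{align}
By construction $\E Q_0(y-U)=1-\cos y$ and
$\E R_i(y-U)=\E Q_{i+1}(qy-U)$. Also $Q_i\to0$ uniformly. Therefore
\begin{equation}
\sum_{i\ge0}\E M_i(q^i\Psi-U)=1-\cos\Psi .\label{tele}
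\end{equation}

The essential point is that every $M_i$ is nonnegative. These functions are
even and periodic, so take $0\le y\le\pi$ and put $y^*=\|qy\|/q\le y$. First,
$\kappa_0M_0(y)=\cos y^*-\cos y\ge0$. For $i\ge1$ put $t=q^{-i}$, so that
$\kappa_{i-1}=\kappa_i\,\E\cos tD$. Averaging over the sign of $D$ gives
\begin{multline*}
\kappa_{i-1}M_i(y)=(\cos ty^*-\cos ty)\,\E\cos tD\\
-\sin t\pi\;\E\sin\bigl[t(y+|D|-\pi)_+\bigr].
\end{multline*}
For $y\le\pi/q$ both terms vanish. Otherwise put $z=y-\pi/q\le d$ and
$\vartheta=|D|/d\le1$. Then $y^*=|\pi/q-z|$ and
$(y+|D|-\pi)_+\le\vartheta z$, so the right side is at least
\begin{equation}
2\sin\frac{t\pi}q\,\sin tz\;\E\cos tD-\sin t\pi\;\E\sin t\vartheta z .
\label{pos}
\end{equation}
For $q=2$ this is nonnegative because $\cos tD\ge\cos(t\pi/2)$. For $q=3$
one has $tz\le td\le2\pi/9$ and $\E\vartheta^2=2/(3N)\le1/4$. Hence
\begin{gather*}
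\E\cos tD\ge1-(2\pi/9)^2/8>0.9,\\
\E\sin t\vartheta z\le tz/2\le0.55\sin tz .
\end{gather*}
As $\sin t\pi\le3\sin(t\pi/3)$, expression (\ref{pos}) is at least
$(1.8-1.65)\sin(t\pi/3)\sin tz\ge0$.

Averaging Eq.~(\ref{tele}) over $\Psi$ now shows that
\[
(2\pi)^{-N}M_i(\lambda_1+\dots+\lambda_N)
\]
is a probability density for an integer $i$ and $N$ angles $\lambda_j$.
These are the hidden variables. Say that a phase $\psi_j$ \emph{passes} at
station $j$ if $\|q^i\psi_j-\lambda_j\|<\ell/2$. Given $i$, any $N-1$ of the
angles are independent and uniform. So any $N-1$ phases pass independently,
each with probability $1/(qN)$. By Eq.~(\ref{tele}),
\begin{equation}
P(\text{all pass})=(qN)^{-N}(1-\cos\Psi).\label{pass}
\end{equation}

For equatorial measurements take $q=3$. Each station reports the result
whose phase passes, if there is one. Both cannot pass, since $3^i$ is odd.
Comparison with Eq.~(\ref{ghz}) shows that \emph{this is an exact local
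model at efficiency $2/(3N)$.}

For arbitrary measurements take $q=2$, and allow any state
$\cos\omega|0\cdots0\rangle-\sin\omega|1\cdots1\rangle$ with
$0<\omega<\pi/2$. Every positive-operator-valued measurement on a qubit is a
coarse graining of one with elements $|v\rangle\langle v|$, where
$v=a|0\rangle+be^{i\phi}|1\rangle$ and $a,b\ge0$. Over the elements, $a^2$
and $b^2$ each sum to one. Results $v_1,\dots,v_N$ have quantum probability
$P_0(1-\cos\Phi\sech T)$, where
\begin{gather*}
P_0=\cos^2\omega\prod_ja_j^2+\sin^2\omega\prod_jb_j^2,\qquad
\Phi=\sum_j\phi_j,\\
T=\sum_jt_j,\qquad t_j=\ln\frac{a_j}{b_j}+\frac{\ln\cot\omega}N .
\end{gather*}
The marginals on proper subsets of stations are those of $P_0$.

The distribution $P_0$ is local, since a shared bit can tell all stations
whether to use the weights $a^2$ or $b^2$. Let them draw provisional results
in this way. Let them also share an independent real number $\tau$ with
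density $\frac12\sech(\pi\tau/2)$, for which $\E e^{i\tau T}=\sech T$.
Station $j$ reports its provisional result if $\psi_j=\phi_j+\tau t_j$
passes. By Eq.~(\ref{pass}), all of them report with probability
\[
\frac{1-\E\cos(\Phi+\tau T)}{(2N)^N}=\frac{1-\cos\Phi\sech T}{(2N)^N}.
\]
Any $N-1$ report independently, each with probability $1/(2N)$. A station
with $a_jb_j=0$ uses a private uniform phase instead, which removes the
interference term, as required. \emph{This is an exact local model for all
measurements at efficiency $1/(2N)$.}

\subsection{`GHZ' experiments: the limit on all models}

It remains to prove the upper bounds in Eqs.~(\ref{finite}) and
(\ref{limit}). In this subsection angles are measured in turns, $\|x\|$ is
the distance to $\mathbb Z$, and $f(x)=1-\cos2\pi x$. The argument rests on
the zero of $f$ at the origin.

One published result is used. Raikov's inequality states that nonempty
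compact subsets of the circle $\mathbb R/\mathbb Z$ obey
$|A+B|\ge\min(1,|A|+|B|)$, where $|\cdot|$ is Lebesgue
measure.\cite{Raikov} It has the following consequence, a continuous
counterpart of a theorem of Lev.\cite{Lev} The idea of reducing modulo a
diameter is found in that work and in Ruzsa's.\cite{Ruzsa}

\emph{Filling an interval.} Let $A_1,\dots,A_n\subset\mathbb R$ be compact,
with measures at least $\varepsilon>0$ and diameters at most $K\varepsilon$,
where $K$ is an integer and $n\ge6K$. Let $H$ be the sum of the diameters.
Then $A_1+\dots+A_n$ contains its convex hull, except possibly for a piece
of length $2KH/n$ at each end.

To see this, translate each set to have minimum $0$ and order the sets by
increasing diameter. Form the sums $B$ and $B'$ of the odd- and
even-numbered sets, one set at a time. Suppose a partial sum $C$ has at
least $K$ terms and the next set has diameter $d$. The earlier sets keep
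their measure modulo $d$, so by Raikov's inequality $C$ meets every residue
class modulo $d$. Hence $|C+\{0,d\}|\ge|C|+d$, and the uncovered length in
the hull does not grow.

The uncovered lengths for $B$ and $B'$ thus total at most the sum of the
$2K$ smallest diameters, which is at most $2KH/n\le H/3$. The two hull
lengths differ by at most $K\varepsilon\le H/6$, so each exceeds $H/3$. If
$2KH/n<x<H-2KH/n$, the hulls of $B$ and $x-B'$ overlap in more than $2KH/n$.
The sets themselves then meet, and $x\in B+B'$.

\emph{From a model to a sum of sets.} Suppose that every finite set of
equatorial settings has a local model at efficiency $\eta>0$. Take equally
spaced settings $x\in[0,\frac12)$. For each $\lambda$, let $s_j(x)$ and
$s_j(x+\frac12)$ be the probabilities of the two results at station $j$,
extended to step functions on the circle. Then
\begin{equation}
s_j\ge0,\qquad s_j(x)+s_j(x+\tfrac12)\le1 .\label{anti}
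\end{equation}
The tuples $(s_1,\dots,s_N)$ obeying this almost everywhere form a compact
metrizable set in the weak-$*$ topology of $L^\infty$, and their Fourier
coefficients are continuous on it. Refine the grid and take a limit of the
laws of the tuples. Comparing Fourier coefficients with Eq.~(\ref{ghz})
gives a random tuple with
\begin{equation}
\E\,(s_1*\dots*s_N)=(\eta/2)^Nf\quad\text{a.e.}\label{conv}
\end{equation}
Each convolution is continuous and nonnegative. By Fatou's lemma it
vanishes at $0$ almost surely.

Let $m_j=\int s_j$, and let $S_j$ be the set of Lebesgue density points of
$\{s_j>0\}$. The convolution is positive at every point of
$S_1+\dots+S_N$. For two factors this holds because sets of density one at
the same point overlap; continuity and induction give the rest. Hence
\begin{equation}
0\notin S_1+\dots+S_N .\label{miss}
\end{equation}
If all $m_j>0$, Raikov's inequality, applied to compact subsets of the
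$S_j$, gives $\sum m_j\le\sum|S_j|\le1$. Therefore
$(\eta/2)^N=\E\prod m_j\le N^{-N}$, that is, $\eta\le2/N$. This completes
Eq.~(\ref{finite}).

Now suppose that for infinitely many $N$ there are models with
$N\eta/2\ge\alpha'>\alpha>1/3$. Associate with a tuple the law $\rho$ of
$Z=X_1+\dots+X_N$, where the $X_j\in S_j$ are independent with densities
$s_j/m_j$. If tuples are weighted by $(2/\eta)^N\prod m_j$,
Eq.~(\ref{conv}) says that $f\,dx$ is the average of these laws. Call a
tuple \emph{admissible} if it obeys Eqs.~(\ref{anti}) and (\ref{miss}) and
$\prod m_j\ge(\alpha/N)^N$. The other tuples have total weight at most
$(\alpha/\alpha')^N\to0$.

Take any sequence of admissible tuples with $N\to\infty$ whose laws converge
weakly, to $\rho_\infty$ say. The next four steps restrict $\rho_\infty$.

\emph{Step 1: the period.} With $X_j'$ an independent copy of $X_j$, put
\[
V(h)=\sum_j\E\|h(X_j-X_j')\|^2,\qquad h\in\mathbb Z .
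\]
Pass to a subsequence along which every $V(h)$ converges in $[0,\infty]$.
Since $\sqrt V$ is even and subadditive, the $h$ with finite limit form a
subgroup $k\mathbb Z$. From $\cos2\pi x\le1-8\|x\|^2$ one gets
$|\hat\rho(h)|^2\le e^{-8V(h)}$, so $\hat\rho_\infty$ vanishes off
$k\mathbb Z$. If $k=0$, then $\rho_\infty$ is uniform. Assume from now on
that $k\ge1$. Then $\rho_\infty$ is invariant under the shift by $1/k$.

\emph{Step 2: the good stations.} Put $L=N^{-1/4}$. Choose $y_j$ with
$\E\|kX_j-y_j\|^2\le\E\|k(X_j-X_j')\|^2$. Let $I_j$ be the arc of radius $L$
about $y_j$, and $p_j=P(kX_j\notin I_j)$. Then
$\sum p_j\le V(k)/L^2=O(N^{1/2})$. Call station $j$ \emph{good} if
\[
p_j\le L,\qquad\frac1{N\ln N}\le m_j\le\frac{\ln N}N .
\]
The number $u$ of stations with $p_j>L$ or $m_j>(\ln N)/N$ is $o(N)$. Since
$\sum m_j\le1$, the product of their $m_j$ is at most $u^{-u}$. By the
inequality of arithmetic and geometric means, the other $m_j$ sum to at
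least
\[
(N-u)\bigl[(\alpha/N)^Nu^u\bigr]^{1/(N-u)}=\alpha-o(1).
\]
Those below $1/(N\ln N)$ contribute $o(1)$. Thus
\begin{equation}
\sum_{j\ \rm good}m_j\ge\alpha-o(1),\label{mass}
\end{equation}
and for large $N$ at least $\alpha N/(2\ln N)$ stations are good.

\emph{Step 3: fine adjustment.} Put $\varepsilon=N^{-9/8}$ and
$n=\lceil N^{15/16}\rceil$. The set $\{x:kx\in I_j\}$ consists of $k$ arcs.
For a good station, with probability at least
$1-L-k\varepsilon/m_j=1-o(1)$, the point $X_j$ lies in one of these arcs
that meets $S_j$ in measure greater than $\varepsilon$. By Markov's
inequality, with probability tending to one at least $n$ good stations have
this property. Set aside $n$ of them as a \emph{reserve}.

For each reserve station choose a compact $A_j\subset S_j$ in that arc,
containing $X_j$ and of measure at least $\varepsilon$, and lift it to the
line. The filling property applies with
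$K=\lceil2L/\varepsilon\rceil=O(N^{7/8})=o(n)$ and
$H\ge n\varepsilon\ge N^{-3/16}$. For large $N$ also $H<2$, since otherwise
the sum would cover the circle, against Eq.~(\ref{miss}). The excluded end
pieces therefore have length $o(1)$, and are a vanishing fraction of the
hull. So by moving the reserve points within their sets $S_j$, one can
change $Z$ by any amount in some interval $J$ of length $N^{-3/16}/2$ lying
within $o(1)$ of zero.

\emph{Step 4: coarse adjustment.} Put $\nu_k=1$ for odd $k$ and $\nu_k=2$
for even $k$. The density of $kX_j$ is at most $1/(\nu_km_j)$. For even $k$
this follows from Eq.~(\ref{anti}), because the $k$ preimages of a point
come in opposite pairs.

If $kX_j\in I_j$, let $W_j$ be the probability that an independent copy
falls in $I_j$ to its left. Otherwise let $W_j=0$. Then
$\E W_j=(1-p_j)^2/2$. By the density bound, the part of $kS_j\cap I_j$ to
the left of $kX_j$ has measure at least $\nu_km_jW_j$. Hence $X_j$ can be
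moved within $S_j$ by $(h_j-\delta_j)/k$, where $h_j$ is an integer and
\[
0\le\delta_j\le2L,\qquad\delta_j\ge\nu_km_jW_j-N^{-2}.
\]
Over the good stations, $\sum\nu_km_jW_j$ has mean at least
$\nu_k\alpha/2-o(1)$, by Eq.~(\ref{mass}), and variance at most
$4(\ln N)/N$. The reserve contributes at most $2n(\ln N)/N=o(1)$. With
probability tending to one, the good stations outside the reserve thus offer
$\sum\delta_j\ge\nu_k\alpha/2-o(1)$. The same holds for moves to the right.

Making these moves one at a time brings $\sum\delta_j$ within $2L$ of any
smaller nonnegative value. Among any $k$ integers, some nonempty subfamily
has a sum divisible by $k$. Keep such subfamilies of the $h_j$ until fewer
than $k$ moves remain, and undo the remainder. Then $\sum h_j/k$ is an
integer. In this way $Z$ can be shifted, up to an error $2L$, by any $t$
with $|t|\le\nu_k\alpha/(2k)-o(1)$.

Suppose now that $\rho_\infty$ gave mass to $\{\|kx\|<\nu_k\alpha/2\}$. By
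periodicity it would give mass to an arc $\|x\|<\beta$ with
$\beta<\nu_k\alpha/(2k)$. For large $N$, some sample would then have
$\|Z\|<\beta$ and allow both adjustments. Shift by minus the sum of $Z$ and
the midpoint of $J$. Since $2L\ll|J|$, the reserve can then bring the sum
exactly to $0$, against Eq.~(\ref{miss}).

\emph{Every limit law is therefore either uniform, or has period $1/k$ for
some $k\ge1$ and gives no mass to $\{\|kx\|<\nu_k\alpha/2\}$.}

\emph{The contradiction.} Such laws cannot supply the slope of $f$ at
$x=1/6$. Put $\xi=(\alpha-\frac13)/2$, take $r>0$ small, and put
$b=2r+2r/\xi$. Let $g(t)=\sin(\pi t/r)$ for $|t|\le r$, and $g=0$ elsewhere
on the circle. Let $\chi$ be continuous with values in $[0,1]$, equal to $1$
for $\|x\|\le b$ and to $0$ for $\|x\|\ge2b$. Define
\[
G(x)=g(x-\tfrac16)-g(x+\tfrac16),\qquad F=G-\chi .
\]
Every limit law obeys $\int F\,d\rho_\infty\le0$, as three cases show.

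(i) If $\rho_\infty$ is uniform or $3$ divides $k$, it is invariant under
the shift by $1/3$, and $\int G\,d\rho_\infty=0$.

(ii) If $3$ does not divide $k$ and $kr<\xi$, then on the support of $G$ one
has $\|kx\|\le\nu_k/6+kr<\nu_k\alpha/2$. Again $\int G\,d\rho_\infty=0$.

(iii) If $kr\ge\xi$, periodicity makes the mass of any arc differ from its
length by at most $1/k\le r/\xi$. So
\[
\int G\,d\rho_\infty\le4r+2r/\xi<2b-r/\xi\le\int\chi\,d\rho_\infty .
\]

Probability measures on the circle form a weakly compact set. The supremum
of $\int F\,d\rho$ over admissible tuples therefore has upper limit at most
zero as $N\to\infty$. Averaging over tuples gives $\int Ff\,dx\le0$. But
\[
\int Gf\,dx=\sqrt3\int_{-r}^rg(t)\sin2\pi t\,dt=4\sqrt3\,r^2+O(r^4),
\]
whereas $\int\chi f\,dx=O(r^3)$. For small $r$ this is a contradiction.

Hence $\limsup N\eta^{\rm eq}_N\le2/3$. Together with the model of the
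preceding subsection this proves Eq.~(\ref{limit}): \emph{the efficiency
$2/(3N)$ is asymptotically the best possible.}

\subsection{`Franson,' `Brendel' and `Suarez-Gisin' experiments}

In a `Franson' experiment each photon takes a short or a long arm. Equal
choices give the correlation $\cos(\phi-\psi)$, and unequal choices give
none. Let the source distribute the emission time and two fair arm labels.
If the labels agree, run the model of Sec.~III\,A. If not, give independent
random results with independent losses. This reproduces the experiment
whenever $1/\eta_A+1/\eta_B\ge5/2$, with arrival times that do not depend on
the settings. The upper bound does not carry over if arrival times may
depend on the settings.\cite{AKLZ}

In the `Brendel' variant, as described in Ref.~\cite{K}, the phases are
$(1-s)\phi$ and $(1+s)\psi$, with a random detuning $s$. It suffices to add
$s$ to the hidden variables. Finally, Eq.~(\ref{local}) makes no reference
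to the order of the detections, so the moving detectors of the
`Suarez-Gisin' arrangement require no change.

\section{Conclusion}

The experiments considered in Ref.~\cite{K} have classical models at
sufficiently low efficiency, and in two cases the boundary is now known. For
a maximally entangled pair and linear polarizers, the largest coincidence
probability is $2/3$; with one perfect detector, no number of settings does
better than three. For equatorial measurements on the GHZ state, the
threshold is asymptotic to $2/(3N)$. Allowing all measurements lowers it,
asymptotically, by a factor of at most $4/3$.

Some questions remain open. With equal detectors and linear polarizers, the
two-photon threshold is located only between $4/5$ and $\sqrt{2/3}$. The
model for elliptical analyzers is not claimed to be optimal, nor are the GHZ
models at small $N$; for $N=3$ and equatorial settings that of
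Ref.~\cite{BG} is better. The proof of Eq.~(\ref{limit}) assumes perfect
visibility, and it gives neither a rate of convergence nor the number of
settings needed. The two-photon results concern maximally entangled states
only, and partially entangled ones are known to tolerate more
loss.\cite{Eberhard}

\end{document}
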